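# The coloured Kauffman function is $q$-holonomic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the quantum $\mathfrak{so}_{2N+1}$ invariants of a link as weighted traces on a polynomial algebra, on which $U_{-q}(\mathfrak{gl}_m)$ acts by quantum differential operators. The integer $m$ does not depend on $N$. It follows that these invariants are $q$-holonomic in the rank and the colours together. We deduce that the two-variable Kauffman invariant of any link, coloured by partitions with a bounded number of rows, or with a bounded number of columns, is $q$-holonomic.

## 1. Introduction

Much of the structure of a quantum link invariant becomes visible only when its colours vary. For example, the coloured Jones polynomials of a knot satisfy a linear $q$-difference equation. This was proved by Garoufalidis and Lê [GL1], who obtained $q$-holonomicity for every fixed simple Lie algebra other than $G_2$. The resulting recurrences depend on the rank. In type $A$, this dependence was removed by Garoufalidis, Lauda and Lê [GLL]. Using the skew Howe duality of [CKM], they showed that the HOMFLYPT invariant, coloured by partitions with a bounded number of rows, is $q$-holonomic over $\mathbb Q(a,q)$.

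The other classical types are interpolated by the Kauffman polynomial. Orthogonal analogues of the two-variable recurrences have been studied for particular knots in [NRZ]. To our knowledge, their existence for an arbitrary knot has remained open. The argument of [GLL] does not carry over directly, since the quantum Howe dualities of types $B$, $C$, $D$ have a coideal subalgebra on one side (see [ST, W2]). Is the coloured Kauffman function nevertheless $q$-holonomic? We prove that it is.

Our approach comes from the work of Du and Zhou [DZ]. They found the regular representation of quantum $\mathfrak{gl}_{m|n}$ inside a completed tensor product of symmetric superalgebras. Thus a single polynomial algebra detects every element of the quantum group, and yet the action on it is given by closed formulas. We apply this idea to the centraliser of the spin representation of $\mathfrak{so}_{2N+1}$.

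We first compute, on the polynomial algebra of [DZ], the spectral projections of certain elements $B_h\in U_{-q}(\mathfrak{gl}_m)$. We then regard the $m$th tensor power of the spin module as a tensor product of $N$ exterior algebras. There the $B_h$ become Wenzl's operators [W2], and their projections give both the braiding and the one-column colours. Inside a trace, the $N$ exterior algebras can be exchanged for $m$ symmetric algebras. The rank then becomes one more discrete variable, and we obtain holonomicity in the rank and the colours jointly (Theorem 5.2). A dimension count gives the main theorem (Theorem 5.3).

The reduction to one-column colours by a determinant follows [GLL]. Wenzl's operators were used to compute spin link invariants in [BER], and expanding orthogonal invariants in type $A$ terms goes back to Jaeger (see [Ka]).

## 2. The quantum group $U_v(\mathfrak{gl}_m)$ and $q$-holonomic functions

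Let $q$ be an indeterminate and put
$$\Bbbk=\mathbb Q(q^{1/4}),\qquad s=q^{1/2},\qquad v=-q.$$
We write
$$[n]=\frac{v^n-v^{-n}}{v-v^{-1}},\qquad [n]^!=[1]\cdots[n],\qquad \begin{bmatrix}n\\ r\end{bmatrix}=\frac{[n]^!}{[r]^![n-r]^!}.$$
For $n<0$, both $[n]^!$ and $1/[n]^!$ are read as $0$. A subscript $q$ means that $v$ is replaced by $q$.

**Definition 2.1.** Let $K$ be $\Bbbk$ or $\mathbb Q(a,q)$. For $f:\mathbb Z^r\to K$, let $\mathsf L_if$ be obtained by replacing $n_i$ with $n_i+1$, and let $\mathsf M_if=q^{n_i}f$. Let $\mathcal F_d(f)$ be the $K$-span of all $\mathsf M^\alpha\mathsf L^\beta f$ with $\alpha,\beta\in\mathbb Z^r$ and $\sum_i(|\alpha_i|+|\beta_i|)\le d$. We call $f$ *$q$-holonomic*, or simply *holonomic*, if $\dim\mathcal F_d(f)=O(d^r)$.

Replacing the base of the $\mathsf M_i$ by its $e$th power, $e\ne0$, does not change this notion. Indeed, every $\mathsf M^\alpha$ is one of $|e|^r$ fixed monomials times a monomial in the $\mathsf M_i^{\pm e}$. Hence the bases $q$, $q^{1/4}$, $v$ and $-q^{-1}$ give the same class of functions.

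The following facts are proved in [GL2].

**Lemma 2.2.**

1. A function of one variable is holonomic if and only if it satisfies a nontrivial recurrence $\sum_jc_j(q^n)f(n+j)=0$ with $c_j\in K[x]$.
2. Sums and products of holonomic functions are holonomic. So is the composite of a holonomic function with an integral affine map $\mathbb Z^{r'}\to\mathbb Z^r$.
3. If $f(\mathbf n,l)$ is holonomic and has finite support in $l$ for each $\mathbf n$, then $\sum_{l\in\mathbb Z}f(\mathbf n,l)$ is holonomic.

**Example 2.3.** By (1), the functions $(-1)^n$, $[n]^!$, $1/[n]^!$, their analogues in $q$, and the characteristic functions of $\{0\}$ and of $\mathbb N$ are holonomic. So are $x^n$ and $x^{n(n-1)/2}$ for $x=q^{1/4}$ or $x=v$.

By (2), Gaussian binomials are holonomic, as are their inverses extended by zero. So is the characteristic function of a set defined by finitely many integral affine equations and inequalities. Finally, $x^{Q(\mathbf n)}$ is holonomic for every integer-valued polynomial $Q$ of degree at most two, because $n_1n_2=\binom{n_1+n_2}2-\binom{n_1}2-\binom{n_2}2$.

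Let $U=U_v(\mathfrak{gl}_m)$ be the quantum group over $\Bbbk$ with generators $E_h,F_h$ $(1\le h<m)$ and $K_i^{\pm1}$ $(1\le i\le m)$. Put $\widetilde K_h=K_hK_{h+1}^{-1}$. As in [DZ], we use the coproduct
$$\Delta(K_i)=K_i\otimes K_i,\quad \Delta(E_h)=E_h\otimes\widetilde K_h+1\otimes E_h,\quad \Delta(F_h)=F_h\otimes1+\widetilde K_h^{-1}\otimes F_h.\tag{2.1}$$
All modules will be direct sums of finite dimensional modules of type 1. A finite dimensional one is semisimple and is determined by its character.

**Example 2.4** ([DZ, Example 2.2]). The symmetric algebra $\mathrm{Sym}$ and the exterior algebra $\Lambda$ of the natural module have bases $X^{(\mathbf a)}$, indexed by $\mathbf a\in\mathbb N^m$ and $\mathbf a\in\{0,1\}^m$, respectively. On both, $U$ acts by
$$K_i.X^{(\mathbf a)}=v^{a_i}X^{(\mathbf a)},\quad E_h.X^{(\mathbf a)}=[a_h+1]X^{(\mathbf a+\alpha_h)},\quad F_h.X^{(\mathbf a)}=[a_{h+1}+1]X^{(\mathbf a-\alpha_h)}.$$
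Here $\alpha_h$ is the $h$th simple root, and a symbol whose index is out of range is zero. The homogeneous components of degree $d$ have as characters the complete symmetric polynomial $h_d$ and the elementary symmetric polynomial $e_d$, respectively.

## 3. The polynomial algebra $\mathcal S^m$ and its spectral projections

Let $\mathcal S^m=\mathrm{Sym}^{\otimes m}$. This is the algebra $\mathcal S^{m|0}$ of [DZ]. It has the basis
$$X^{[A]}=X^{(\mathbf c_1)}\otimes\cdots\otimes X^{(\mathbf c_m)},\qquad A=(a_{i,j})\in M_m(\mathbb N),$$
where $\mathbf c_1,\dots,\mathbf c_m$ are the columns of $A$. Let $\mathrm{co}(A)$ be the vector of column sums. The $X^{[A]}$ with $\mathrm{co}(A)=\nu$ span a finite dimensional submodule $\mathcal S(\nu)$, with character $h_\nu=h_{\nu_1}\cdots h_{\nu_m}$.

We need the formulas of [DZ, Lemma 3.3] for the divided powers $E_h^{(r)}=E_h^r/[r]^!$ and $F_h^{(r)}=F_h^r/[r]^!$. For $\mathbf r\in\mathbb Z^m$, let $A+\mathbf r\alpha_h$ be obtained by adding $\mathbf r$ to row $h$ of $A$ and subtracting it from row $h+1$.

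**Lemma 3.1.** *We have*
$$E_h^{(r)}.X^{[A]}=\sum_{\mathbf r}v^{\sum_{i<j}r_i(r_j+a_{h,j}-a_{h+1,j})}\prod_i\begin{bmatrix}a_{h,i}+r_i\\ r_i\end{bmatrix}X^{[A+\mathbf r\alpha_h]},$$
$$F_h^{(r)}.X^{[A]}=\sum_{\mathbf r}v^{\sum_{i<j}r_j(r_i+a_{h+1,i}-a_{h,i})}\prod_i\begin{bmatrix}a_{h+1,i}+r_i\\ r_i\end{bmatrix}X^{[A-\mathbf r\alpha_h]},$$
*where $\mathbf r\in\mathbb N^m$ has sum $r$ and matrices with a negative entry are omitted.*

*Proof.* By (2.1), $E_h$ acts as $Y_1+\cdots+Y_m$, where $Y_i$ is $E_h$ on the $i$th factor and $\widetilde K_h$ on all later factors. Since $Y_iY_j=v^2Y_jY_i$ for $i<j$, the quantum multinomial theorem gives
$$E_h^{(r)}=\sum_{\mathbf r}v^{\sum_{i<j}r_ir_j}\,Y_m^{(r_m)}\cdots Y_1^{(r_1)}.$$
Now apply Example 2.4. Likewise, $F_h$ acts as a sum of operators $Z_i$ with $Z_jZ_i=v^2Z_iZ_j$ for $i<j$. Expanding in the products $Z_1^{(r_1)}\cdots Z_m^{(r_m)}$ gives the second formula. ∎

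For an operator $T$ on $\mathcal S^m$, let $\langle A'|T|A\rangle$ be the coefficient of $X^{[A']}$ in $T.X^{[A]}$. We set it to zero if $A$ or $A'$ has a negative entry.

**Definition 3.2.** A family $T(\mathbf n)$, $\mathbf n\in\mathbb Z^r$, of operators preserving every $\mathcal S(\nu)$ is *holonomic* if $\langle A'|T(\mathbf n)|A\rangle$ is a holonomic function of $\mathbf n$ and of the entries of $A,A'$.

By Lemma 2.2, holonomic families are closed under composition, affine substitution of parameters, and linear combinations with holonomic coefficients. We may also sum over some of the parameters, provided that the sum is finite on each $\mathcal S(\nu)$.

By Lemma 3.1 and Example 2.3, the families $E_h^{(r)}$ and $F_h^{(r)}$, taken to be zero for $r<0$, are holonomic. So is the family of projections $1_d$ onto the $v^d$-eigenspaces of $\widetilde K_h$.

Fix $h$ and write $E,F,\widetilde K$ for $E_h,F_h,\widetilde K_h$. The simple modules $V_d$, $d\ge0$, of the subalgebra that they generate have bases $w_0,\dots,w_d$ with
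$$\widetilde Kw_i=v^{d-2i}w_i,\qquad Ew_i=[d-i+1]w_{i-1},\qquad Fw_i=[i+1]w_{i+1}.$$
For $0\le i,i'\le d$, let $\varepsilon(d;i',i)$ be the operator which acts on every copy of $V_d$ as the matrix unit $w_i\mapsto w_{i'}$ and kills the other isotypic components. Let it be zero for all other values of the parameters.

**Lemma 3.3.** *The family $\varepsilon(d;i',i)$ is holonomic.*

*Proof.* For $d\geq0$, consider the usual extremal projector
$$\pi_d=\sum_{r\ge0}(-1)^r\begin{bmatrix}d+r+1\\ r\end{bmatrix}^{-1}F^{(r)}E^{(r)}1_d.$$
On the vector $w_l\in V_{d+2l}$ it acts by the scalar
$$\frac{[d+1]^!}{[d+l]^!}\sum_{r=0}^l(-1)^r\begin{bmatrix}l\\ r\end{bmatrix}\frac{[d+l+r]^!}{[d+r+1]^!}.$$
This is $1$ for $l=0$. For $l>0$, the last fraction is a linear combination of the $v^{er}$ with $e=l-1,l-3,\dots,1-l$, so the sum vanishes by the quantum binomial theorem. Hence $\pi_d=\varepsilon(d;0,0)$, and
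$$\varepsilon(d;i',i)=\begin{bmatrix}d\\ i\end{bmatrix}^{-1}F^{(i')}\pi_dE^{(i)}\qquad(0\le i,i'\le d).$$
The closure properties above complete the proof. ∎

For $j\in\mathbb Z$, define
$$\beta_j=\frac{sv^j-s^{-1}v^{-j}}{q-q^{-1}},\qquad B_h=E_h+v^{-1}F_h\widetilde K_h+\beta_0\widetilde K_h.$$
Then $\beta_{-1-j}=\beta_j$, the scalars $\beta_0,\beta_1,\dots$ are distinct, and $\beta_0=(s+s^{-1})^{-1}$. Elements of this kind were diagonalised by Koornwinder [Ko]. We give a direct calculation which displays the projections.

**Lemma 3.4.** *On $V_d$, the operator $B=B_h$ has the simple eigenvalues $\beta_0,\dots,\beta_d$. Let $P(j,d;i',i)$ be the matrix, in the basis $(w_i)$, of its spectral projection for $\beta_j$. Extended by zero, this is a holonomic function of $(j,d,i',i)\in\mathbb Z^4$.*

*Proof.* Identify $V_d$ with the polynomials in $y$ of degree at most $d$ by
$$w_i=\begin{bmatrix}d\\ i\end{bmatrix}v^{i(i-1)/2}(sv^{1-d}y)^i.\tag{3.1}$$
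Then
$$By^i=s^{-1}v^{d-i}[i]y^{i-1}+\beta_0v^{d-2i}y^i+sv^{-i}[d-i]y^{i+1}.$$
Equivalently, for a polynomial $g$,
$$(v-v^{-1})Bg=(s^{-1}v^dy^{-1}-sv^{-d}y)\,g(y)-s^{-1}v^dy^{-1}(1-y)(1+s^2y)\,g(v^{-2}y).$$

Put $\phi_i=\prod_{l=0}^{i-1}(1-v^{-2l}y)$. We have $(1-y)\phi_i(v^{-2}y)=\phi_{i+1}(y)$ and $y\phi_i=v^{2i}(\phi_i-\phi_{i+1})$. Substitution gives
$$B\phi_i=b_i\phi_i+\gamma_i\phi_{i+1},\qquad b_i=\beta_{2i-d},\quad\gamma_i=-sv^i[d-i].$$
Since $\beta_{-1-j}=\beta_j$, the numbers $b_0,\dots,b_d$ are a permutation of $\beta_0,\dots,\beta_d$. This proves the first assertion.

The resolvent of $B$ is given by
$$(z-B)^{-1}\phi_i=\sum_{i'=i}^d\frac{\gamma_i\cdots\gamma_{i'-1}}{(z-b_i)\cdots(z-b_{i'})}\,\phi_{i'}.$$
Put $\theta(n)=sv^n+s^{-1}v^{-n}$, which is nonzero for all $n\in\mathbb Z$. Then $b_p-b_l=-[p-l]\,\theta(p+l-d)$. Define $\Theta:\mathbb Z\to\Bbbk^\times$ by $\Theta(0)=1$ and $\Theta(n)=\theta(n)\Theta(n-1)$.

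Taking the residue at $z=b_p$, we find that the projection for $b_p$ has the $(i',i)$-entry
$$(-1)^{i'-p}s^{i'-i}v^{\binom{i'}2-\binom i2}\,\frac{[d-i]^!}{[d-i']^![p-i]^![i'-p]^!}\cdot\frac{\theta(2p-d)\,\Theta(p+i-d-1)}{\Theta(p+i'-d)}\tag{3.2}$$
in the basis $(\phi_i)$ if $0\le i\le p\le i'\le d$, and zero otherwise. The functions $\theta$, $\Theta$ and $1/\Theta$ satisfy first order recurrences with coefficients polynomial in $v^n$. Hence (3.2) is holonomic.

The changes of basis are holonomic too. They are given by (3.1) and by the two forms of the quantum binomial theorem,
$$\phi_i=\sum_l(-1)^lv^{-l(i-1)}\begin{bmatrix}i\\ l\end{bmatrix}y^l,\qquad y^l=\sum_i(-1)^iv^{i(l-1)}\begin{bmatrix}l\\ i\end{bmatrix}\phi_i.$$
Finally, $b_p=\beta_j$ precisely when $2p-d\in\{j,-1-j\}$. Multiply by the characteristic function of this condition and sum over $p$. ∎

Thus $B_h$ is diagonalisable on every module. Let $P_{h,j}$, $j\in\mathbb Z$, be its spectral projection for $\beta_j$. On any finite collection of finite dimensional modules, $P_{h,j}$ acts as one polynomial in $B_h$, and hence as an element of $U$.

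**Theorem 3.5.** *For each $h$, the family $P_{h,j}$, $j\in\mathbb Z$, of operators on $\mathcal S^m$ is holonomic.*

*Proof.* We have $P_{h,j}=\sum_{d,i',i}P(j,d;i',i)\,\varepsilon(d;i',i)$, and the sum is finite on each $\mathcal S(\nu)$. Apply Lemmas 3.3 and 3.4. ∎

## 4. The spin tensor space $\mathbb S^{\otimes m}$ as a $U_v(\mathfrak{gl}_m)$-module

Let $N\ge1$. For $\mathfrak{so}_{2N+1}$, we take the simple roots $\epsilon_i-\epsilon_{i+1}$ $(i<N)$ and $\epsilon_N$, with $(\epsilon_i,\epsilon_j)=2\delta_{i,j}$. Let $\mathbf U_N=U_s(\mathfrak{so}_{2N+1})$ be the quantum group over $\Bbbk$ with generators $\mathsf e_i,\mathsf f_i,\mathsf k_i^{\pm1}$ and coproduct of the form (2.1).

The spin module $\mathbb S$ has a basis of column vectors $\mathbf x\in\{0,1\}^N$, of weight $\sum_i(x_i-\frac12)\epsilon_i$. The action is as follows (see [J, 5A.1]).

- For $i<N$, $\mathsf e_i$ changes $(x_i,x_{i+1})=(0,1)$ into $(1,0)$, and $\mathsf k_i$ acts by $q^{x_i-x_{i+1}}$.
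- The generator $\mathsf e_N$ changes $x_N=0$ into $1$, and $\mathsf k_N$ acts by $s^{2x_N-1}$.
- Each $\mathsf f_i$ reverses the change made by $\mathsf e_i$. Both act as zero when the change is impossible.

For $n\in\mathbb Z$, let $W_n$ be the $\mathbf U_N$-module with the character of $\bigwedge^n\mathbb C^{2N+1}$. For $0\le n\le N$ it is simple of highest weight $\epsilon_1+\cdots+\epsilon_n$. Also $W_n\cong W_{2N+1-n}$, and $W_n=0$ for $n<0$. The classical decomposition of the spin square gives
$$\mathbb S\otimes\mathbb S\cong W_0\oplus\cdots\oplus W_N.$$

A basis of $\mathbb S^{\otimes m}$ is indexed by the $N\times m$ matrices with entries in $\{0,1\}$. Reading the rows from bottom to top identifies $\mathbb S^{\otimes m}$ with $\Lambda^{\otimes N}$, and so makes it a $U$-module. The element $B_h$ involves only columns $h$ and $h+1$. It acts on them as the following operator $B$ on $\mathbb S\otimes\mathbb S$.

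For an $N\times2$ matrix with $i$th row $(x_i,x_i')$, let $\kappa_i$ act by $v^{x_i-x_i'}$. Let $\sigma_i$ exchange these two entries if they differ, and act by zero otherwise. On a single row, $E+v^{-1}F\widetilde K$ acts as $\sigma_i$. Therefore (2.1) gives
$$B=\sum_{i=1}^N\kappa_1\cdots\kappa_{i-1}\sigma_i+\beta_0\kappa_1\cdots\kappa_N.$$
The next lemma is due to Wenzl [W2], up to normalisation. We verify it in our conventions.

**Lemma 4.1.** *The operator $B$ commutes with $\mathbf U_N$. For every $n\in\mathbb Z$, its $\beta_{N-n}$-eigenspace in $\mathbb S\otimes\mathbb S$ is isomorphic to $W_n$.*

*Proof.* Since $B$ preserves row sums, it commutes with all $\mathsf k_i$.

Let $i<N$. The operators $\mathsf e_i,\mathsf f_i$ involve only rows $i,i+1$ and commute with $\kappa_i\kappa_{i+1}$. It therefore suffices to treat $C=\sigma_i+\kappa_i\sigma_{i+1}$ on these two rows. Denote a column by $o,x,y,z$ according as it has no $1$, a $1$ only at the top, a $1$ only at the bottom, or two $1$'s. Then $x,y$ span the natural module of the $i$th copy of $U_q(\mathfrak{sl}_2)$, while $o,z$ are invariant.

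If the total number of $1$'s is $0$ or $4$, then $C=0$. If it is odd, then $C$ exchanges the two tensor factors. One of them is invariant, so this is a homomorphism. If it is $2$, then $C$ kills $x\otimes x$ and $y\otimes y$, and
$$C(x\otimes y)=v\,C(y\otimes x)=o\otimes z+v\,z\otimes o,$$
$$C(z\otimes o)=v\,C(o\otimes z)=y\otimes x+v\,x\otimes y.$$
Since $v=-q$, the operator $C$ kills the simple module spanned by $x\otimes x$, $q^{-1}x\otimes y+y\otimes x$ and $y\otimes y$. It preserves the complementary space of invariants, spanned by $o\otimes z$, $z\otimes o$ and $y\otimes x-q\,x\otimes y$. So $C$ is a homomorphism.

For $i=N$, it suffices to treat $\sigma_N+\beta_0\kappa_N$ on the last row. It acts by $\beta_0$ on the simple module spanned by $(0,0)$, $s^{-1}(1,0)+(0,1)$ and $(1,1)$. It acts by $\beta_1$ on the invariant vector $s(1,0)-(0,1)$. This proves the first assertion.

Consequently, $B$ is a scalar on each summand $W_n$, $0\le n\le N$. In the weight space of weight $\epsilon_1+\cdots+\epsilon_n$, the first $n$ rows are $(1,1)$ and each other row contains one $1$. As a $U_v(\mathfrak{sl}_2)$-module, this space is $V_1^{\otimes(N-n)}$, which contains $V_{N-n}$. By Lemma 3.4, $\beta_{N-n}$ is an eigenvalue of $B$ on it.

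Only the summands $W_l$ with $l\ge n$ have this weight. Descending induction on $n$ now shows that $B$ acts on $W_n$ by $\beta_{N-n}$. The assertion for the remaining $n$ follows from $\beta_{-1-j}=\beta_j$. ∎

**Corollary 4.2.** *The braiding of the factors $h,h+1$ of $\mathbb S^{\otimes m}$, and its inverse, act as*
$$T_h^\pm(N)=q^{\pm N/4}\sum_{j=0}^Nv^{\mp j(j+1)/2}P_{h,j}.$$

*Proof.* Put $c(\lambda)=(\lambda,\lambda+2\rho)$. On a summand $W$ of the multiplicity free square $\mathbb S\otimes\mathbb S$, the braiding acts by $\pm s^{(c(W)-2c(\mathbb S))/2}$. The sign is that of the flip on the corresponding classical summand (see [LR, §2]).

For $W=W_n$ and $j=N-n$, this sign is $(-1)^{j(j+1)/2}$. Moreover,
$$c(W_n)=2n(2N+1-n),\qquad c(\mathbb S)=N^2+N/2.\tag{4.1}$$
The eigenvalue is therefore $(-1)^{j(j+1)/2}s^{N/2-j(j+1)}=q^{N/4}v^{-j(j+1)/2}$. Apply Lemma 4.1. ∎

We now pass from $\Lambda^{\otimes N}$ to $\mathcal S^m$. Let $\mathsf k_{2\rho}$ act on the weight $\mu$ by $s^{(2\rho,\mu)}$. For $\nu\in\mathbb Z^m$, put
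$$D_N(\nu)=\det\left(q^{N(\nu_i-i+j)}\begin{bmatrix}N\\ \nu_i-i+j\end{bmatrix}_q\right)_{1\le i,j\le m}.$$
This is a holonomic function of $(N,\nu)$. It vanishes unless $\nu_i\le N+i-1$ for all $i$.

**Theorem 4.3.** *For every $u\in U$,*
$$\mathrm{Tr}\big(\mathsf k_{2\rho}u\mid\mathbb S^{\otimes m}\big)=q^{-mN^2/2}\sum_{A\in M_m(\mathbb N)}D_N(\mathrm{co}(A))\,\langle A|u|A\rangle.$$

*Proof.* Put $z_i=q^{2N-2i+1}$ for $1\le i\le N$. The $N\times m$ matrices with row sums $\mathbf d=(d_1,\dots,d_N)$ span a $U$-submodule $\Lambda(\mathbf d)$ with character $e_{d_1}\cdots e_{d_N}$. On it, $\mathsf k_{2\rho}$ is the scalar
$$\prod_iz_i^{d_i-m/2}=q^{-mN^2/2}z^{\mathbf d}.$$
The trace of $u$ on a module depends only on its character, and depends on it additively. So it suffices to prove the following identity in variables $x_1,\dots,x_m$:
$$\sum_{\mathbf d}z^{\mathbf d}e_{d_1}(x)\cdots e_{d_N}(x)=\sum_{\nu\in\mathbb N^m}D_N(\nu)h_\nu(x).\tag{4.2}$$

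By the dual Cauchy identity [M, I.4], the left side is
$$\prod_{i,j}(1+z_ix_j)=\sum_\mu s_{\mu'}(z)s_\mu(x),$$
where $\mu$ runs over the partitions with at most $m$ parts. Since $e_n(z)=q^{Nn}\begin{bmatrix}N\\ n\end{bmatrix}_q$, the Jacobi–Trudi identities [M, I.3] give
$$s_{\mu'}(z)=D_N(\mu),\qquad s_\mu=\sum_{w\in\mathfrak S_m}\mathrm{sgn}(w)\,h_{w(\mu+\delta)-\delta},$$
where $\delta=(m-1,\dots,0)$ and $h_n=0$ for $n<0$.

The determinant $D_N(\nu)$ is alternating in $\nu+\delta$. Hence every $\nu\in\mathbb N^m$ with $D_N(\nu)\ne0$ equals $w(\mu+\delta)-\delta$ for a unique pair $(w,\mu)$, and then $D_N(\nu)=\mathrm{sgn}(w)D_N(\mu)$. This proves (4.2). ∎

## 5. The main result

The following lemma turns holonomicity in the rank into holonomicity with an independent parameter.

**Lemma 5.1.** *Let $F:\mathbb Z^r\to\mathbb Q(a,q)$ be a function, and let $f:\mathbb Z^{1+r}\to\Bbbk$ be holonomic. Suppose that, for each $\mathbf n$,*
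$$f(N,\mathbf n)=F(\mathbf n)|_{a=q^{2N}}\quad\text{for all sufficiently large }N.$$
*Then $F$ is holonomic over $\mathbb Q(a,q)$.*

*Proof.* Fix $d$. Choose monomials $\mathsf D_1,\dots,\mathsf D_k$ in the $\mathsf M_i^{\pm1},\mathsf L_i^{\pm1}$, of degree at most $d$, such that the $\mathsf D_iF$ form a basis of $\mathcal F_d(F)$. These functions remain independent over $\Bbbk(a)$.

The functions $q^{2eN}\mathsf D_if$, for $0\le e\le d$ and $1\le i\le k$, lie in $\mathcal F_{3d}(f)$. Suppose that
$$\sum_{i,e}c_{i,e}\,q^{2eN}\mathsf D_if=0,\qquad c_{i,e}\in\Bbbk.$$
For fixed $\mathbf n$, the rational function $\sum_{i,e}c_{i,e}a^e(\mathsf D_iF)(\mathbf n)$ of $a$ vanishes at $a=q^{2N}$ for all large $N$. It is therefore zero. By independence, all $c_{i,e}$ vanish. Thus
$$(d+1)k\le\dim\mathcal F_{3d}(f)=O(d^{r+1}),$$
and $k=O(d^r)$. ∎

A framed oriented link whose components are coloured by finite dimensional $\mathbf U_N$-modules has a Reshetikhin–Turaev invariant [RT]. We use three of its standard properties.

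- It is additive in each colour.
- A tensor product of colours corresponds to parallel copies of a component.
- For a braid closure with the blackboard framing, it is the trace of $\mathsf k_{2\rho}$ composed with the braid operator. One additional twist multiplies it by $s^{c(\lambda)}$ for a simple colour of highest weight $\lambda$.

Fix $\ell\ge1$ and a framed oriented link $L$ with $c$ distinguished components. Colour the other components, if any, by $\mathbb S$. Let $\mathbf n=(n_{i,j})\in\mathbb Z^{c\ell}$, and suppose that
$$N\ge1,\qquad N\ge n_{i,1}\ge\cdots\ge n_{i,\ell}\ge0\quad(1\le i\le c).\tag{5.1}$$
Colour the $i$th distinguished component by the simple module whose highest weight is the partition with column lengths $n_{i,1},\dots,n_{i,\ell}$. Denote the resulting invariant by $J_L(N,\mathbf n)$, and put $J_L(N,\mathbf n)=0$ when (5.1) fails.

**Theorem 5.2.** *The function $J_L:\mathbb Z^{1+c\ell}\to\Bbbk$ is holonomic.*

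*Proof.* We first colour the distinguished components by $W_{n_1},\dots,W_{n_c}$, with arbitrary $n_i\in\mathbb Z$. Call this invariant $I_L(N,n_1,\dots,n_c)$, and let it be zero for $N\le0$. By (4.1), a change of framing multiplies $I_L$ by fixed powers of $q^{n_i(2N+1-n_i)}$ and $q^{N(2N+1)/4}$. These are holonomic. So we may assume that $L$ is a braid closure with the blackboard framing.

Double every strand belonging to a distinguished component, and colour all strands by $\mathbb S$. This gives a braid on $m$ strands, represented by a fixed word
$$g_{h_1}^{\eta_1}\cdots g_{h_k}^{\eta_k},\qquad\eta_i\in\{+,-\},$$
in the Artin generators. Neither $m$ nor the word depends on $N$ or on the $n_i$. Put
$$u=T_{h_1}^{\eta_1}(N)\cdots T_{h_k}^{\eta_k}(N)\prod_{(h,i)}P_{h,N-n_i}.$$
Here the last product runs over the doubled strands, with positions $h,h+1$ at the bottom of the braid and component number $i$.

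By Lemma 4.1 and Corollary 4.2, $I_L$ is the trace of $\mathsf k_{2\rho}u$ on $\mathbb S^{\otimes m}$. For fixed $N$, only finitely many finite dimensional modules occur in Theorem 4.3. On all of them, $u$ acts as a single element of $U$. Hence, for $N\geq1$,
$$I_L(N,n_1,\dots,n_c)=q^{-mN^2/2}\sum_{A\in M_m(\mathbb N)}D_N(\mathrm{co}(A))\,\langle A|u|A\rangle.\tag{5.2}$$
By Theorem 3.5, $u$ is a holonomic family in $(N,n_1,\dots,n_c)$. The summand in (5.2) is therefore holonomic, and it has finite support in $A$. By Lemma 2.2, $I_L$ is holonomic.

Now let $\lambda$ be a partition with column lengths $N\ge n_1\ge\cdots\ge n_\ell\ge0$. The orthogonal Jacobi–Trudi identity ([KT]; see also [FH, §24.2]) states that, in the representation ring, the simple module of highest weight $\lambda$ has the class
$$\tfrac12\det\big([W_{n_i-i+j}]+[W_{n_i-i-j+2}]\big)_{1\le i,j\le\ell}.$$
Let $L'$ be obtained by replacing each distinguished component of $L$ with $\ell$ parallel copies. Expand the determinant for each such component. On the region (5.1), this writes $J_L$ as a fixed finite linear combination of composites of $I_{L'}$ with integral affine maps. Multiplying by the characteristic function of (5.1) completes the proof. ∎

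We recall the coloured Kauffman invariant from [W1, BB]. The Kauffman skein category over $\mathbb Q(a,q)$ has crossing parameter $q-q^{-1}$, framing factor $a$, and loop value
$$1+\frac{a-a^{-1}}{q-q^{-1}}.$$
The simple objects of its idempotent completion are indexed by partitions. Inserting the corresponding idempotents in the cables of a framed link $L$ with $c$ components defines
$$F_L(\lambda^1,\dots,\lambda^c)\in\mathbb Q(a,q).$$
Two known properties are needed.

- **(K1)** For fixed partitions and all large $N$, its value at $a=q^{2N}$ is the $\mathbf U_N$-invariant with highest weights $\lambda^1,\dots,\lambda^c$.
- **(K2)** The substitution $q\mapsto-q^{-1}$, with $a$ fixed, has the effect of transposing all the partitions.

**Theorem 5.3.** *Let $L$ be a framed link with $c$ components, and let $\ell\ge1$. Restrict $F_L$ to partitions with at most $\ell$ columns, regard it as a function of their column lengths, and extend it by zero to $\mathbb Z^{c\ell}$. This function is $q$-holonomic over $\mathbb Q(a,q)$. The same holds for partitions with at most $\ell$ rows, as a function of their row lengths.*

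*Proof.* Take all components of $L$ to be distinguished. By (K1) and Theorem 5.2, the first function satisfies the hypothesis of Lemma 5.1 with $f=J_L$. So it is holonomic.

By (K2), the second function is obtained from the first by the field automorphism $q\mapsto-q^{-1}$. It is thus holonomic for the base $-q^{-1}$, and hence for the base $q$. ∎

Taking $c=\ell=1$ gives the two-variable recurrence.

**Corollary 5.4.** *For every framed knot $K$, there are polynomials $c_0,\dots,c_d\in\mathbb Z[a,q,x]$, not all zero, such that*
$$\sum_{j=0}^dc_j(a,q,q^n)\,F_K\big((n+j)\big)=0\qquad\text{for all }n\ge0,$$
*where $(n)$ denotes the one-row partition. The same is true for the one-column partitions.*

*Proof.* Apply Theorem 5.3 and Lemma 2.2(1), and clear denominators. ∎

**Remark 5.5.** (1) Formula (5.2) is explicit. With Lemma 3.1 and (3.2), it expresses the invariant as a finite sum of products of quantum factorials, the functions $\theta,\Theta^{\pm1}$, signs and quadratic powers of $q$. The number of summation variables depends only on the braid.

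(2) The case $c=0$ of Theorem 5.2 shows that the spin-coloured $\mathfrak{so}_{2N+1}$ invariants of a link satisfy a linear $q$-difference equation in the rank $N$.

(3) Theorem 5.3 bounds the rows of all the colours, or the columns of all the colours. We make no claim about families in which both the number of rows and the number of columns are unbounded.
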